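# Entangled linear orders from a single instance of GCH

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every infinite cardinal $\nu$, there is a $(\nu^{++},\nu^+)$-entangled linear order if and only if $2^\nu=\nu^+$. In particular, CH is equivalent to the existence of an $(\aleph_2,\aleph_1)$-entangled order. Shafir and Shelah constructed a $(\lambda^+,\lambda)$-entangled order from $\lambda^{<\lambda}=\lambda$, $\lambda>\beth_\omega$ and $2^\lambda=\lambda^+$. We show that for uncountable $\lambda$ the second hypothesis can always be deleted, and that the third can be deleted as well unless $\lambda$ carries a $\lambda$-saturated ideal. We also obtain entangled orders at singular cardinals and at their successors.

## 1. Introduction

A linear order $L$ with $|L|\ge\mu$ is **$(\mu,\sigma)$-entangled** if, whenever $\theta<\sigma$, $u\subseteq\theta$, and the points $t^\varepsilon_\alpha\in L$ ($\varepsilon<\theta$, $\alpha<\mu$) are pairwise distinct, there are $\alpha<\alpha'$ such that
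$$t^\varepsilon_\alpha<t^\varepsilon_{\alpha'}\ \text{ for }\varepsilon\in u,\qquad t^\varepsilon_\alpha>t^\varepsilon_{\alpha'}\ \text{ for }\varepsilon\notin u .$$
It is **strongly** $(\mu,\sigma)$-entangled if this conclusion, with weak inequalities, holds under the sole assumption that $t^\varepsilon_\alpha\ne t^\zeta_\alpha$ for $\varepsilon\in u$ and $\zeta\notin u$.

### Previous results

Abraham and Shelah [AS] introduced entangled orders and showed that $\mathrm{MA}_{\aleph_1}$ rules out $(\aleph_1,\aleph_0)$-entangled ones. For finite tuples, Bonnet–Shelah [BS] and Todorčević [T1] constructed entangled orders by diagonalization. In particular, $2^\lambda=\lambda^+$ gives a $(\lambda^+,\aleph_0)$-entangled order.

Using pcf theory, Shelah [S1, S2] obtained, for each $\sigma$, $(\mu,\sigma)$-entangled orders for a proper class of successor cardinals $\mu$. From $\lambda=\nu^+=2^\nu$ and $\diamondsuit_\lambda$, he obtained a *locally* entangled order of size $\lambda^+$, while a fully entangled one was obtained by forcing [S2, §2].

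Shafir and Shelah [SS] proved two existence theorems (we use the arXiv numbering).

* **Theorem 2.13.** If $\lambda^{<\lambda}=\lambda>\beth_\omega$ and $2^\lambda=\lambda^+$, there is a (strongly) $(\lambda^+,\lambda)$-entangled order.
* **Theorem 1.2.** For suitable singular $\mu$, one can force a $(\mu,\theta^+)$-entangled order for which $\mu$ is minimal and which is not strongly entangled.

Their stated aim was to characterize the existence of entangled orders in terms of cardinal arithmetic.

A recent preprint of Inamdar and Rinot [IR] announces new sufficient conditions, obtained through colourings of trees, that improve a theorem of [SS]. Only its abstract and opening were available to me, so I cannot compare theorem by theorem. Its abstract announces no characterization. Theorem A below is an equivalence, so for the cardinals it covers no weaker sufficient condition is possible.

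### New results

Call a regular uncountable $\lambda$ **exceptional** if there is a proper $\lambda$-complete ideal on $\lambda$, containing all singletons, with no family of $\lambda$ pairwise disjoint positive sets. In other words, $\lambda$ carries a $\lambda$-saturated ideal. By Ulam's theorem, no successor cardinal is exceptional. By theorems of Solovay and Kunen, an exceptional cardinal is weakly Mahlo and is measurable in an inner model. See [K] for these facts.

**Theorem A.** *Let $\lambda$ be regular, uncountable and not exceptional; for example, let $\lambda$ be any infinite successor cardinal. The following are equivalent.*

1. *$\lambda^{<\lambda}=\lambda$.*
2. *There is a $(\lambda^+,\lambda)$-entangled linear order.*
3. *There is a strongly $(\lambda^+,\lambda)$-entangled linear order.*

No guessing principle is assumed, and $2^\lambda$ is arbitrary. Thus CH gives an entangled order of size $\aleph_2$, even for countable tuples. To my knowledge, this is new even for finite tuples. By [AS], the implication (1)⇒(2) is not provable for $\lambda=\aleph_0$.

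**Theorem B.** *Let $\lambda=\lambda^{<\lambda}$ be uncountable, possibly exceptional, and let $\mu=2^\lambda$. Suppose that $\operatorname{cf}\mu=\lambda^+$ and that $\chi^{\aleph_0}<\mu$ for all $\chi<\mu$.*

1. *There is a $(\lambda^+,\lambda)$-entangled order.*
2. *If $\mu>\lambda^+$, there is a $(\mu,\lambda)$-entangled order of size $\mu$ that is not $(\mu',3)$-entangled for any infinite $\mu'<\mu$ and is not strongly $(\mu,5)$-entangled.*

The hypotheses hold if $2^\lambda=\lambda^+$, so part (1) contains all of [SS, 2.13]. In view of [IR], I claim no priority for this special case.

They also hold if $2^\lambda=\aleph_{\lambda^+}$. This follows from Shelah's bound $\aleph_\delta^{\operatorname{cf}\delta}<\aleph_{(|\delta|^{\operatorname{cf}\delta})^+}$ for limit $\delta$ (see [BM]), applied to $\delta<\lambda^+$ of countable cofinality. So an order of the kind forced in [SS, 1.2] exists in *every* model of $\mathrm{CH}+2^{\aleph_1}=\aleph_{\omega_2}$.

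**Theorem C.** *If $\lambda$ is a singular strong limit cardinal of uncountable cofinality and $\square_\lambda$ holds, then there is a $(\lambda^+,\operatorname{cf}\lambda)$-entangled order.*

Shelah [S3, Question 5.12] asked whether there must be a $(\kappa^+,\aleph_0)$-entangled order for some $\kappa=\kappa^{\aleph_0}$. We do not settle this, but Theorems A and C restrict any counterexample.

**Corollary D.** *If there is no such order, then GCH fails at every infinite cardinal, there is no strongly inaccessible cardinal, and $\square_\lambda$ fails at every singular strong limit $\lambda$ of uncountable cofinality.*

For the middle assertion, note that the least inaccessible is not weakly Mahlo.

### Method

Without $2^\lambda=\lambda^+$, one cannot list the potential counterexamples and diagonalize against them. Instead we build $\lambda^+$ functions, each of which records every earlier one on a club. The counting argument of Devlin and Shelah [DS], relativized to a model of size $\lambda^+$, shows that every large family of tuples has two members that split at the same place in all coordinates. The sets of splitting places lie in a proper $\lambda$-complete filter. We find $\lambda$ disjoint positive sets, and only then define the order.

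## 2. From simultaneous splitting to entangledness

In all the constructions, $\lambda=2^{<\lambda}$ and $\rho=\operatorname{cf}\lambda>\omega$. In §§3–5 we have $\rho=\lambda$.

Let $H$ be the set of all sets whose transitive closure has size $<\lambda$. Then $|H|=\lambda$, and $H$ contains all its subsets of size $<\rho$. Let $S$ be the set of ordinal-indexed sequences that belong to $H$. We write $\operatorname{lh}s$ for the length of $s$, $\trianglelefteq$ for "is an initial segment of", and $s^\frown v$ for $s$ with the entry $v$ appended. Put $Z=\rho\times S$.

Suppose we are given functions $x_\beta:\rho\to S$ for $\beta<\lambda^+$, a set $L\subseteq{}^\rho\lambda$, and a *height function* $h:L\to\lambda^+$. The *trace* of $p\in L$ is the function
$$\hat p(i)=\big(x_{h(p)}(i),\,p(i)\big)\qquad(i<\rho).$$
Distinct points have distinct traces.

Let $0<\theta<\rho$. A family $\mathcal X\subseteq{}^\theta L$ is *unbounded* if for each $\gamma<\lambda^+$ it contains a tuple all of whose points have height $>\gamma$. Two tuples $\bar p,\bar q$ *split at* $(i,s)\in Z$ if there are $v\ne v'$ such that, for every $\varepsilon<\theta$,
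$$\hat p_\varepsilon{\restriction}i=\hat q_\varepsilon{\restriction}i,\qquad s^\frown v\trianglelefteq x_{h(p_\varepsilon)}(i),\qquad s^\frown v'\trianglelefteq x_{h(q_\varepsilon)}(i).$$
Let $\operatorname{Sp}(\mathcal X)$ be the set of $(i,s)$ at which some two members of $\mathcal X$ split.

**Lemma 1.** *Suppose that $|L|=\mu$ is infinite and that, for each $\gamma<\lambda^+$, fewer than $\mu$ points have height $\le\gamma$. Suppose there are $\lambda$ pairwise disjoint subsets of $Z$, each of which meets $\operatorname{Sp}(\mathcal X)$ for every unbounded $\mathcal X$. Then $L$ has a $(\mu,\rho)$-entangled linear ordering in which points of equal height are ordered lexicographically.*

*Proof.* As in [SS, 2.13], we reserve a set of splitting places for each possible pattern. Index disjoint sets as in the hypothesis as $P_U$, for $U\in[S]^{<\rho}$. Call $(t,s)\in S\times S$ *direct* if there is $U$ such that $(\operatorname{lh}t,s)\in P_U$ and $t$ has an initial segment in $U$.

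Fix a linear order $<_H$ of $H$. For each $t\in S$, define a lexicographic linear order $\prec_t$ on $S$ as follows.

* A sequence precedes its proper extensions.
* If $s^\frown v\trianglelefteq w$, $s^\frown v'\trianglelefteq w'$ and $v<_Hv'$, then $w\prec_t w'$ if $(t,s)$ is direct, and $w'\prec_t w$ otherwise.

For distinct $p,q\in L$, let $i$ be least with $\hat p(i)\ne\hat q(i)$, and let $t=\hat p{\restriction}i$. Put $p<q$ if $x_{h(p)}(i)\prec_t x_{h(q)}(i)$, or if these two sequences are equal and $p(i)<q(i)$. This is again a lexicographic order, so it is linear. On points of equal height it is the usual lexicographic order.

*Claim. If $\mathcal X\subseteq{}^\theta L$ is an unbounded family of injective tuples and $u\subseteq\theta$, then there are $\bar p,\bar q\in\mathcal X$ with $p_\varepsilon<q_\varepsilon$ for $\varepsilon\in u$ and $p_\varepsilon>q_\varepsilon$ for $\varepsilon\notin u$.*

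For each $\bar p\in\mathcal X$, choose $k<\rho$ such that the sequences $\hat p_\varepsilon{\restriction}k$ are pairwise distinct. There are at most $\lambda$ possibilities for $\langle\hat p_\varepsilon{\restriction}k:\varepsilon<\theta\rangle$. Passing to an unbounded subfamily, assume that this is always $\langle\eta_\varepsilon:\varepsilon<\theta\rangle$. Put $U=\{\eta_\varepsilon:\varepsilon\in u\}$.

Choose $\bar p,\bar q\in\mathcal X$ that split at some $(i,s)\in P_U$. Interchanging them if necessary, assume $v<_Hv'$. For each $\varepsilon$, the traces $\hat p_\varepsilon$ and $\hat q_\varepsilon$ first differ at $i$, so $i\ge k$. Hence $(\hat p_\varepsilon{\restriction}i,s)$ is direct exactly when $\varepsilon\in u$. This proves the Claim.

Now let $\bar t_\alpha$ ($\alpha<\mu$) be pairwise disjoint injective $\theta$-tuples, and let $u\subseteq\theta$. To get the indices in increasing order, we use the doubling trick of [S2, 1.2(7)]. The concatenations of $\bar t_{2\alpha}$ with $\bar t_{2\alpha+1}$ form an unbounded family, by the assumption on heights. Apply the Claim with pattern $u$ on the first half and its complement on the second half. We get $\alpha\ne\alpha'$ such that both $(\bar t_{2\alpha},\bar t_{2\alpha'})$ and $(\bar t_{2\alpha'+1},\bar t_{2\alpha+1})$ realize $u$. One of these two pairs has increasing indices. ∎

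Given a filter $\mathcal F$ on $Z$, a set is *null* if its complement is in $\mathcal F$, and *positive* otherwise. Call $\mathcal F$ *normal* if, whenever $A_j\in\mathcal F$ for $j<\rho$,
$$\{(i,s):(i,s)\in A_j\text{ for all }j<i\}\in\mathcal F .$$
In that case, any function $F$ on a positive set with $F(i,s)<i$ is constant on a positive set. Otherwise, applying normality to the complements of its fibres would show that its domain is null.

## 3. A relative weak diamond

In §§3–4, $\lambda=\lambda^{<\lambda}$ is uncountable. For $M\prec H(\lambda^+)$, put $G_M=M\cap{}^\lambda H$.

Say that $\Phi:H\to H$ **predicts** $g:\lambda\to H$ **over** $M$ if there are $f\in G_M$ and a club $C\subseteq\lambda$ with $C\in M$ such that
$$g(i)=\Phi(f{\restriction}i)\quad\text{for all }i\in C.$$
The witnesses $f$ and $C$ must belong to $M$, but $\Phi$ need not. The next proof is the argument of [DS]; the point is that it never uses $\Phi\in M$.

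**Lemma 2.** *If $\mathcal P\subseteq{}^HH$ and $|\mathcal P|^{\aleph_0}\cdot\lambda<|G_M|$, then some $g\in G_M$ is not predicted over $M$ by any member of $\mathcal P$.*

*Proof.* Suppose otherwise. Given $f_0\in G_M$, put $C_0=\lambda$. Having chosen $f_0,\dots,f_n\in G_M$ and a club $C_n\in M$, define
$$N_n(i)=\min\big(C_n\setminus(i+1)\big),\qquad g_n(i)=\langle f_m{\restriction}N_n(i):m\le n\rangle .$$
Then $g_n\in G_M$. So we can choose $\Phi_n\in\mathcal P$, $f_{n+1}\in G_M$ and a club $C_{n+1}\subseteq C_n$ in $M$ with
$$g_n(i)=\Phi_n(f_{n+1}{\restriction}i)\qquad(i\in C_{n+1}).\tag{1}$$
Let $\langle c_\xi:\xi<\lambda\rangle$ be the increasing enumeration of the club $C=\bigcap_nC_n$. We show that the code
$$\big(\langle\Phi_n:n<\omega\rangle,\ \langle f_n{\restriction}c_0:n<\omega\rangle\big)$$
determines $c_\xi$ and $\langle f_n{\restriction}c_\xi:n<\omega\rangle$, by induction on $\xi$.

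This is clear for $\xi=0$, and at limit stages we take unions. Suppose that $i=c_\xi$ and all the $f_n{\restriction}i$ are determined. By (1), every $g_n(i)$ is determined. Hence so are $N_n(i)$ and $f_m{\restriction}N_n(i)$ for $m\le n$.

The ordinals $N_n(i)$ are nondecreasing in $n$ and lie in $(i,c_{\xi+1}]$. Their supremum belongs to every $C_n$, so it equals $c_{\xi+1}$. Thus $c_{\xi+1}$ and all the $f_m{\restriction}c_{\xi+1}$ are determined.

Consequently the code determines $f_0$. There are at most $|\mathcal P|^{\aleph_0}\cdot\lambda<|G_M|$ codes, a contradiction. ∎

## 4. The splitting filter

Fix injections $e_\beta:\beta\to\lambda$ for $\beta<\lambda^+$, and put
$$a_\beta(i)=\{\gamma<\beta:e_\beta(\gamma)<i\}\qquad(i<\lambda).$$
For $\gamma<\beta$, let
$$C_{\gamma\beta}=\{i<\lambda:\gamma\in a_\beta(i)\text{ and }a_\beta(i)\cap\gamma=a_\gamma(i)\}.$$
This is a club, because two continuous increasing $\lambda$-sequences of sets of size $<\lambda$ with the same union agree on a club.

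Given functions $y_\gamma:\lambda\to H$ for $\gamma<\lambda^+$, define $x_\beta:\lambda\to S$ by
$$x_\beta(i)=\langle y_\gamma(i):\gamma\in a_\beta(i)\rangle .\tag{2}$$
Here the entries are listed in increasing order of $\gamma$ and reindexed by the ordinal $\operatorname{otp}a_\beta(i)$. Then $x_\beta$ depends only on $e_\beta$ and the $y_\gamma$ with $\gamma<\beta$, and
$$x_\gamma(i)^\frown y_\gamma(i)\trianglelefteq x_\beta(i)\qquad(\gamma<\beta,\ i\in C_{\gamma\beta}).\tag{3}$$

Call $(M,\langle y_\gamma:\gamma<\lambda^+\rangle)$ a **frame** if:

* **(F1)** $M\prec H(\lambda^+)$ and ${}^{<\lambda}M\subseteq M$.
* **(F2)** $e_\beta,x_\beta\in M$ for all $\beta<\lambda^+$. Consequently every $C_{\gamma\beta}$ is in $M$.
* **(F3)** No single $\Phi:H\to H$ predicts all the $y_\gamma$ over $M$.

**Lemma 3.** *There is a frame with $|M\cap{}^\lambda2|=\lambda^+$.*

*Proof.* We build a continuous increasing chain $\langle M_\xi:\xi<\lambda^+\rangle$ of elementary submodels of $H(\lambda^+)$ of size $\lambda$.

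Given $M_\xi$, let the $y_\gamma$ with $\lambda\cdot\xi\le\gamma<\lambda\cdot(\xi+1)$ list $G_{M_\xi}$. Choose $M_{\xi+1}$ to include $M_\xi\cup{}^{<\lambda}M_\xi$, to contain $e_\beta$ and $x_\beta$ for all $\beta<\lambda\cdot(\xi+1)$, and to contain a member of ${}^\lambda2\setminus M_\xi$. This is possible because $\lambda^{<\lambda}=\lambda$.

The union $M$ satisfies (F1) and (F2), and $G_M=\{y_\gamma:\gamma<\lambda^+\}$ has size $\lambda^+$. Lemma 2 with $\mathcal P=\{\Phi\}$ gives (F3). ∎

Fix any frame. A **net** is a function $W$ assigning to each $t\in S$ a possibly empty set $W(t)\subseteq S$, closed under initial segments, such that:

> for every $\gamma<\lambda^+$ there are $f\in G_M$ and a club $C\in M$ with $x_\gamma(i)\in W(f{\restriction}i)$ for all $i\in C$.

A net need not belong to $M$. Put
$$B(W)=\{(\operatorname{lh}t,s):\ s^\frown v,\ s^\frown v'\in W(t)\text{ for some }v\ne v'\}.$$
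Let $\mathcal F$ consist of the subsets of $Z$ that include $B(W)$ for some net $W$.

**Lemma 4.**

* (a) $\emptyset\notin\mathcal F$.
* (b) *$C\times S\in\mathcal F$ for every club $C\in M$. In particular, singletons are null.*
* (c) *$\mathcal F$ is a $\lambda$-complete filter. If $M=H(\lambda^+)$, it is normal.*
* (d) *If $L\subseteq M\cap{}^\lambda\lambda$ and $h:L\to\lambda^+$, then $\operatorname{Sp}(\mathcal X)\in\mathcal F$ for every unbounded $\mathcal X$.*

*Proof.* (a) Suppose that $W$ is a net with $B(W)=\emptyset$. Then every $W(t)$ is a $\trianglelefteq$-chain, so $w_t=\bigcup W(t)$ is a sequence. For a sequence of pairs $\tau=\langle(t(k),R_k):k<i\rangle\in H$, put
$$\Phi(\tau)=w_t\Big(\operatorname{otp}\bigcup_{k<i}R_k\Big),$$
provided that the union is a reflexive well-ordering of type less than $\operatorname{lh}w_t$. In all other cases let $\Phi$ take the value $\emptyset$.

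Fix $\gamma<\lambda^+$, and let $f,C$ witness the definition of a net for $\gamma+1$. Define
$$R_k=\{(e_\gamma(\alpha),e_\gamma(\alpha')):\alpha\le\alpha'\text{ in }a_\gamma(k)\},\qquad f'(k)=(f(k),R_k).$$
Then $f'\in G_M$. Let $i$ be a limit ordinal in $C\cap C_{\gamma,\gamma+1}$. The relation $\bigcup_{k<i}R_k$ has order type $\operatorname{otp}a_\gamma(i)=\operatorname{lh}x_\gamma(i)$. By (3),
$$x_\gamma(i)^\frown y_\gamma(i)\trianglelefteq x_{\gamma+1}(i)\trianglelefteq w_{f\restriction i}.$$
Therefore $\Phi(f'{\restriction}i)=y_\gamma(i)$. These $i$ form a club that belongs to $M$. So $\Phi$ predicts every $y_\gamma$ over $M$, contradicting (F3).

(b) Let $W(t)=S$ if $\operatorname{lh}t\in C$, and $W(t)=\emptyset$ otherwise. For the second statement, note that $\lambda\subseteq M$ by (F1), so every tail of $\lambda$ is in $M$.

(c) Let $W_j$ ($j<\theta$) be nets, where either $0<\theta<\lambda$, or $\theta=\lambda$ and $M=H(\lambda^+)$. Let $D$ be the club of nonzero limit ordinals below $\lambda$, with those below $\theta$ removed if $\theta<\lambda$.

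Define the *join* of functions $f_j:\lambda\to H$ ($j<\theta$) by
$$f(k)=\langle f_j{\restriction}k:j<\min(k,\theta)\rangle .$$
For $i\in D$, the sequence $f{\restriction}i$ determines $f_j{\restriction}i$ for all $j<\min(i,\theta)$. So we may define
$$W(f{\restriction}i)=\bigcap_{j<\min(i,\theta)}W_j(f_j{\restriction}i)$$
for joins $f$ and $i\in D$, and put $W(t)=\emptyset$ for all other $t$.

Given $\gamma$, choose witnesses $f_j,C_j$ for each $W_j$. The sequence of these witnesses belongs to $M$. Hence so do the join of the $f_j$ and the club
$$\{i\in D:i\in C_j\text{ for all }j<\min(i,\theta)\}.$$
These show that $W$ is a net. If $(i,s)\in B(W)$, then $i\in D$ and $(i,s)\in B(W_j)$ for all $j<\min(i,\theta)$. This gives completeness when $\theta<\lambda$, and normality when $\theta=\lambda$.

(d) Let $\mathcal X\subseteq{}^\theta L$ be unbounded. For $\bar p\in\mathcal X$, put $f_{\bar p}(k)=\langle\hat p_\varepsilon(k):\varepsilon<\theta\rangle$. By (F1) and (F2), $f_{\bar p}\in G_M$.

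For $t$ of length $i$, let $W(t)$ consist of those $s$ for which some $\bar p\in\mathcal X$ satisfies
$$f_{\bar p}{\restriction}i=t\qquad\text{and}\qquad s\trianglelefteq x_{h(p_\varepsilon)}(i)\ \text{ for all }\varepsilon<\theta .$$
Given $\gamma$, take $\bar p\in\mathcal X$ with all heights above $\gamma$. By (3), we have $x_\gamma(i)\in W(f_{\bar p}{\restriction}i)$ for every $i$ in the club $\bigcap_{\varepsilon<\theta}C_{\gamma,h(p_\varepsilon)}$, which belongs to $M$. So $W$ is a net. By the definitions, $B(W)\subseteq\operatorname{Sp}(\mathcal X)$. ∎

## 5. Proofs of Theorems A and B

### Proof of Theorem A

**(1)⇒(2).** Take the frame of Lemma 3. Let $L=M\cap{}^\lambda2$, and let $h:L\to\lambda^+$ be a bijection.

By Lemma 4, the null sets form a proper $\lambda$-complete ideal on $Z$ containing all singletons. Since $|Z|=\lambda$ and $\lambda$ is not exceptional, there are $\lambda$ pairwise disjoint positive sets. By Lemma 4(d), each of them meets $\operatorname{Sp}(\mathcal X)$ for every unbounded $\mathcal X$. Apply Lemma 1 with $\mu=\lambda^+$.

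The remaining implications are known [SS]; we include the short proofs.

**(2)⇒(1).** Suppose that $2^\theta\ge\lambda^+$ for some infinite $\theta<\lambda$. Choose pairwise $\subseteq$-incomparable sets $A_\alpha\subseteq\theta$ for $\alpha<\lambda^+$. In the entangled order, choose pairwise distinct points $p_\alpha^\varepsilon,q_\alpha^\varepsilon$, named so that $q^\varepsilon_\alpha<p^\varepsilon_\alpha$ if and only if $\varepsilon\in A_\alpha$.

There are $\alpha<\alpha'$ with $p^\varepsilon_\alpha<p^\varepsilon_{\alpha'}$ and $q^\varepsilon_{\alpha'}<q^\varepsilon_\alpha$ for all $\varepsilon<\theta$. Then $A_\alpha\subseteq A_{\alpha'}$, a contradiction. So $2^{<\lambda}=\lambda$, and (1) follows because $\lambda$ is regular.

**(2)⇔(3).** Clearly (3) implies (2). Assume (2), and hence (1). Let $u$ and $\lambda^+$ tuples be given as in the definition of strong entangledness.

By the $\Delta$-system lemma and $\lambda^{<\lambda}=\lambda$, we may assume that the ranges of the tuples form a $\Delta$-system, that all tuples have the same equalities between coordinates, and that each coordinate is either constant or never in the root. Each class of equal coordinates lies inside $u$ or is disjoint from $u$. Apply entangledness to one representative of each nonconstant class. ∎

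### Proof of Theorem B

Let $M=H(\lambda^+)$, so $|G_M|=\mu$. Write ${}^HH=\bigcup_{\gamma<\lambda^+}\mathcal P_\gamma$ with $|\mathcal P_\gamma|<\mu$. By Lemma 2, choose $y_\gamma$ that is not predicted over $M$ by any member of $\mathcal P_\gamma$. This gives a frame, and its filter $\mathcal F$ is normal.

We find $\lambda$ disjoint positive sets by a version of Ulam's argument. For $\gamma<\lambda^+$, put
$$E_\gamma=\{(i,s):i\ge\omega,\ |\operatorname{lh}s|\le|i|,\ x_\gamma(i)\trianglelefteq s\}.$$
To see that $E_\gamma\in\mathcal F$, let $W(t)$, for $t$ of infinite length $i$, consist of all $s$ that are $\trianglelefteq$-comparable with $x_\gamma(i)$ and satisfy $|\operatorname{lh}s|\le|i|$. For finite $t$, let $W(t)=\emptyset$. By (3), $W$ is a net. A proper initial segment of $x_\gamma(i)$ has only one immediate successor in $W(t)$, so $B(W)\subseteq E_\gamma$.

Whenever $i\ge\omega$ and $|\operatorname{lh}s|\le|i|$, fix an injection $\pi_{i,s}:\operatorname{lh}s+1\to i$. On $E_\gamma$ define
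$$F_\gamma(i,s)=\pi_{i,s}\big(\operatorname{lh}x_\gamma(i)\big)<i .$$
By normality, $F_\gamma$ has a constant value $j_\gamma<\lambda$ on some positive set $Q_\gamma\subseteq E_\gamma$. Choose $\lambda$ ordinals $\gamma$ with the same $j_\gamma$.

If $\gamma<\gamma'$ are among them, then $Q_\gamma\cap Q_{\gamma'}$ is disjoint from $C_{\gamma\gamma'}\times S$, because $\operatorname{lh}x_\gamma(i)<\operatorname{lh}x_{\gamma'}(i)$ on that club. So we have $\lambda$ positive sets with null pairwise intersections. Enumerate them in order type $\lambda$ and subtract from each the union of its predecessors. By $\lambda$-completeness, the resulting disjoint sets are positive.

By Lemma 4(d), the splitting hypothesis of Lemma 1 now holds for every $L\subseteq{}^\lambda2$ and every height function. Taking $|L|=\lambda^+$ and $h$ bijective proves (1).

For (2), choose cardinals $\mu_\beta\in[\lambda^+,\mu)$, for $\beta<\lambda^+$, with supremum $\mu$. Choose pairwise disjoint sets $R_\beta\subseteq\{r\in{}^\lambda2:r(0)=0\}$ with $|R_\beta|=\mu_\beta$. Let $r^*$ be $r$ with its first entry changed to $1$. Put
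$$L=\{r,r^*:r\in R_\beta,\ \beta<\lambda^+\},\qquad h(r)=h(r^*)=\beta\ \text{ for }r\in R_\beta .$$
Since $\operatorname{cf}\mu=\lambda^+$, Lemma 1 makes $L$ a $(\mu,\lambda)$-entangled order.

On each $R_\beta$, the map $r\mapsto r^*$ is increasing. So the pairs $(r,r^*)$ with $r\in R_\beta$ show that $L$ is not $(\mu',3)$-entangled for any infinite $\mu'\le\mu_\beta$.

Finally, choose distinct $c_\beta\in R_0$ for $0<\beta<\lambda^+$, and consider the $\mu$ injective quadruples
$$(r,\ r^*,\ c_\beta,\ c_\beta^*)\qquad(0<\beta<\lambda^+,\ r\in R_\beta).$$
Between two of them with the same $\beta$, the first two coordinates move strictly in the same direction. Between two with different $\beta$, the last two coordinates do. So strong entangledness fails for $u=\{0,2\}$. ∎

## 6. Proof of Theorem C

Let $\lambda$ be as in Theorem C and let $\rho=\operatorname{cf}\lambda$. We use two published results.

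* **Shelah [S1, Chapter II, 1.5].** There are an increasing sequence $\langle\kappa_i:i<\rho\rangle$ of regular cardinals with supremum $\lambda$, and a sequence $\langle y_\gamma:\gamma<\lambda^+\rangle$ that is strictly increasing and cofinal in $\prod_i\kappa_i$ modulo bounded sets.
* **Todorčević [T2, Chapter 7].** If $\square_\lambda$ holds, there is $d:[\lambda^+]^2\to\lambda$ such that $|\{\gamma<\beta:d(\gamma,\beta)\le\nu\}|\le\nu$ for all $\beta<\lambda^+$ and all infinite cardinals $\nu<\lambda$, and such that for $\alpha<\gamma<\beta$,
$$d(\alpha,\beta)\le\max\{d(\alpha,\gamma),d(\gamma,\beta)\},\qquad d(\alpha,\gamma)\le\max\{d(\alpha,\beta),d(\gamma,\beta)\}.$$

Passing to a subsequence of the $\kappa_i$, assume that $2^{\lambda_i}<\kappa_i$, where $\lambda_i=\max\{\rho,\sup_{k<i}\kappa_k\}$. The sequence $\langle\lambda_i:i<\rho\rangle$ is continuous and cofinal in $\lambda$.

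Put $a_\beta(i)=\{\gamma<\beta:d(\gamma,\beta)\le\lambda_i\}$ and define $x_\beta$ by (2). Then $x_\beta(i)$ belongs to $S_i={}^{<\lambda_i^+}\kappa_i$. The two inequalities for $d$ give $a_\beta(i)\cap\gamma=a_\gamma(i)$ whenever $\gamma\in a_\beta(i)$. Hence
$$x_\gamma(i)^\frown y_\gamma(i)\trianglelefteq x_\beta(i)\qquad\text{whenever }\gamma\in a_\beta(i).\tag{4}$$
For fixed $\gamma<\beta$, this holds for all large $i$. Let $L=\{y_\beta:\beta<\lambda^+\}$ and $h(y_\beta)=\beta$.

In this section, a *net* is a sequence $W=\langle W_i:i<\rho\rangle$, with each $W_i\subseteq S_i$ closed under initial segments, such that for every $\gamma$ we have $x_\gamma(i)\in W_i$ on a club of $i$. By (4), it suffices to check this for unboundedly many $\gamma$. Put
$$B(W)=\{(i,s):s\text{ has more than }2^{\lambda_i}\text{ immediate successors in }W_i\},$$
and let $\mathcal F$ consist of the subsets of $Z$ that include some $B(W)$.

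**Step 1: $\mathcal F$ is a proper normal filter.** Levelwise intersections of two nets are nets, and so are diagonal intersections $W_i=S_i\cap\bigcap_{j<i}W_i^j$. So it remains to show that $B(W)\neq\emptyset$ for every net $W$.

If $B(W)=\emptyset$, each of the $\lambda_i^+$ levels of $W_i$ has size at most $(2^{\lambda_i})^{\lambda_i}=2^{\lambda_i}$. So the entries of members of $W_i$ are bounded by some $g(i)<\kappa_i$. Choose $\gamma$ with $y_\gamma(i)>g(i)$ for all large $i$. By (4), $x_{\gamma+1}(i)\notin W_i$ for all large $i$, a contradiction.

For $\gamma<\lambda^+$ and a club $C\subseteq\rho$, we also have
$$\{(i,s):i\in C,\ x_\gamma(i)\trianglelefteq s\in S_i\}\in\mathcal F.\tag{5}$$
To see this, let $W_i$ consist of the members of $S_i$ comparable with $x_\gamma(i)$ if $i\in C$, and let $W_i=\emptyset$ otherwise.

**Step 2: $\operatorname{Sp}(\mathcal X)\in\mathcal F$ for every unbounded $\mathcal X\subseteq{}^\theta L$.** Let $W_i$ consist of those $s$ for which some $\bar p\in\mathcal X$ has $s\trianglelefteq x_{h(p_\varepsilon)}(i)$ for all $\varepsilon$. By (4) and $\theta<\rho$, this is a net.

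For $k<i$ we have $|S_k\times\kappa_k|\le2^{\lambda_i}$. So there are at most $2^{\lambda_i}$ possibilities for $\langle\hat p_\varepsilon{\restriction}i:\varepsilon<\theta\rangle$. If $(i,s)\in B(W)$, two different immediate successors of $s$ are therefore witnessed by tuples with the same traces below $i$. These tuples split at $(i,s)$.

**Step 3: if $\nu$ is regular and $2^\rho<\nu<\lambda$, an increasing union of null sets $N_j$ ($j<\nu$) is null.** Choose nets $W^j$ with $B(W^j)\cap N_j=\emptyset$. There are at most $2^\rho$ clubs in $\rho$. So for each $\gamma$ there are a club $D_\gamma$ and an unbounded $J_\gamma\subseteq\nu$ such that $x_\gamma(i)\in W^j_i$ for all $i\in D_\gamma$ and $j\in J_\gamma$.

Since $2^\nu<\lambda$, some $J$ equals $J_\gamma$ for unboundedly many $\gamma$. Then $W_i=\bigcap_{j\in J}W^j_i$ defines a net, and $B(W)$ is disjoint from $\bigcup_{j\in J}N_j=\bigcup_{j<\nu}N_j$.

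**Step 4: every positive set $P$ has $\nu$ disjoint positive subsets, for arbitrarily large $\nu<\lambda$.** The argument is in the style of Kunen and Prikry [KP]. For $s\in S_i$, fix an injection $\pi_{i,s}:\operatorname{lh}s+1\to\lambda_i$. By (5), normality and the continuity of $\langle\lambda_i\rangle$, for each $\gamma$ there is $k_\gamma<\rho$ such that
$$Q_\gamma=\{(i,s)\in P:\ x_\gamma(i)\trianglelefteq s\in S_i,\ \ \pi_{i,s}(\operatorname{lh}x_\gamma(i))<\lambda_{k_\gamma}\}$$
is positive. Fix $k$ such that $\Gamma=\{\gamma:k_\gamma=k\}$ has size $\lambda^+$. Let $\nu<\lambda$ be any regular cardinal above $2^\rho$ and $\lambda_k$.

Choose $\beta$ with $|\Gamma\cap\beta|\ge\nu$. Then choose $i_0<\rho$ such that $\Gamma\cap a_\beta(i_0)$ contains distinct ordinals $\gamma_\xi$ for $\xi<\nu$. By (5), the sets $Q'_\xi=\{(i,s)\in Q_{\gamma_\xi}:i\ge i_0\}$ are positive.

For $i\ge i_0$, the lengths $\operatorname{lh}x_{\gamma_\xi}(i)=\operatorname{otp}(a_\beta(i)\cap\gamma_\xi)$ are pairwise distinct. So each $z\in P$ lies in at most $\lambda_k$ of the sets $Q'_\xi$, and
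$$b(z)=\sup\{\xi+1:z\in Q'_\xi\}<\nu .$$
For every $\xi<\nu$, the set $\{z:b(z)>\xi\}$ includes $Q'_\xi$ and so is positive. By Step 3, $\{z:\xi<b(z)\le\xi'\}$ is positive for some $\xi'<\nu$. By recursion, we obtain $\nu$ disjoint intervals of $\nu$ with positive preimages under $b$. This proves Step 4.

By Step 4, there are $\rho$ disjoint positive sets, and the $i$-th of them has $\lambda_i$ disjoint positive subsets. This gives $\lambda$ disjoint positive sets in all. By Step 2 and Lemma 1, $L$ has a $(\lambda^+,\rho)$-entangled ordering. ∎

**Question.** Does Theorem A hold for exceptional $\lambda$? Theorem B settles the case $2^\lambda=\lambda^+$. I do not know the answer in general for a measurable $\lambda$ with $2^\lambda>\lambda^+$.
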